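\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\uK}{\underline K}
\newcommand{\ep}{\epsilon}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\Bott}{\operatorname{Bott}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Len}{\operatorname{Length}}
\newcommand{\bLen}{\overline{\operatorname{Length}}}

\begin{document}

\title[A short proof of the Basic Homotopy Lemma]
{A short proof of the Basic Homotopy Lemma and of approximate homotopy
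for maps from $C(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact metric space and let $A$ be a unital simple
$C^*$-algebra which has tracial rank zero or is purely infinite. Lin's Basic
Homotopy Lemma concerns a unitary which almost commutes with a unital
monomorphism $h:C(X)\to A$ and has trivial Bott map. It joins this unitary to
$1$ by a path of length at most $2\pi+\ep$ which almost commutes with $h$.
We give a short proof, with the same length and the same uniformity of the
constants, which treats both classes of algebras at once. It needs no existence
theorem and no classification of maps by $KL$ and traces.

We also reprove the versions for $\dim X\le1$ and for AH-algebras, and Lin's
criterion for approximate homotopy of homomorphisms with its length estimates.
We show that the constant $2\pi$ cannot be lowered.
\end{abstract}

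\maketitle

\section{Introduction}

In a unital $C^*$-algebra of real rank zero, every unitary in the identity
component can be joined to $1$ by a path of length at most $\pi+\ep$. This is
due to Phillips \cite{Ph} for purely infinite simple algebras and to Lin
\cite{Lexp} in general. Bratteli, Elliott, Evans and Kishimoto \cite{BEEK}
asked for a path which also almost commutes with a second unitary. Their
answer, in terms of a Bott element, is the original Basic Homotopy Lemma.

Lin \cite{L} replaced the second unitary by a unital monomorphism
$h:C(X)\to A$, where $A$ is simple and has tracial rank zero or is purely
infinite. He proved that if $u$ commutes with $h$ closely enough and
$\Bott(h,u)=0$, then $u$ is joined to $1$ by a $(2\pi+\ep)$-Lipschitz path which
almost commutes with $h$ \cite[7.4, 8.3, 9.7, 11.3]{L}. The closeness required
depends on $A$ and $h$ only through a lower bound for the tracial measures of
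balls in $X$. He also proved that approximate homotopy of homomorphisms is
decided by $KL$, with bounds on the length \cite[Section 13]{L}. We give shorter
proofs of both theorems.

Lin's proof of the homotopy lemma first deforms $u$ so that $(h,u)$ is well
spread over $X\times\T$. An existence theorem then provides a model map on
$C(X\times\T)$ with the same invariants, and a uniqueness theorem identifies
the two. For tracial rank zero this requires matching traces and reducing to
finite complexes. The purely infinite case is proved separately and uses the
Kirchberg--Phillips classification. The simplest later proof we know is that of
Matui \cite[Sections 4 and 5]{M}, for finite algebras. It keeps this plan, with
a shorter proof of the tracial uniqueness theorem and with the existence theorem
of Ng and Winter \cite{NW}.

Our observation is that no model has to be built. In an ultraproduct, $(h,u)$
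is a homomorphism $\phi=\phi_0\oplus\rho$ on $C(X\times\T)$, where $\rho$ comes
from point evaluations and $\phi_0$ lives in a negligible corner. We compare
$\phi_0$ with the map obtained from it by setting the circle variable equal to
$1$. The Bott condition says that these two maps agree on $K$-theory. They
therefore become approximately unitarily equivalent after finitely many point
evaluations are added. Only then do we choose the first half of the path: it
rotates the circle coordinate on a small piece of $\rho$ so as to supply those
points. The resulting unitary is close to an exponential which almost commutes
with $h$, and this gives the second half.

Apart from standard facts about projections and unitaries, we quote one result,
Dadarlat's stable uniqueness theorem of 1995 (Theorem \ref{Dad}). It holds in
every unital $C^*$-algebra, and says nothing about traces, paths, or the number
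of point evaluations needed. The uniqueness theorems used in \cite{L} and
\cite{M} are refinements of it.

Several ingredients are borrowed. The two halves of the path are Lin's. So is
the reading of the Bott condition through the substitution $z\mapsto1$
\cite[4.1]{L}, and a homotopy lemma in matrix amplifications appears in
\cite[Section 9]{Las}. Lemma \ref{split} is a form of \cite[5.1, 5.3]{L} and
\cite[4.1, 4.2]{M}, and Lemma \ref{K} is a case of \cite[2.1]{GL1}. Absorbing
point evaluations in a finite dimensional summand goes back to \cite{D} and
\cite{GL2}. We prove all these lemmas here, and use no result of \cite{L} or
\cite{M}.

Section 2 fixes notation and lists the quoted facts. Section 3 gives a direct
argument for $\dim X\le1$, which is not used later. Sections 4 and 5 contain the
proof of the Basic Homotopy Lemma. Section 6 shows that $2\pi$ is optimal, a
question left open in \cite[3.13]{L}. Section 7 treats approximate homotopy of
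homomorphisms, Section 8 treats AH-algebras, and Section 9 contains some
remarks.

\section{Conventions and standard facts}

\begin{NN}\label{facts}
Call a unital simple $C^*$-algebra $A$ \emph{admissible} if it is separable with
tracial rank zero (the \emph{finite case}) or purely infinite (the
\emph{infinite case}). Each class is closed under passing to matrix algebras and
non-zero corners. We write $T(A)$ for the set of tracial states; it is empty in
the infinite case. We use the following facts.
\begin{enumerate}
\item[(a)] In the finite case, for every finite $S\subset A$ and $\ep>0$ there
is a finite dimensional subalgebra $D$ with unit $r$ such that $\|[r,a]\|<\ep$
and $\operatorname{dist}(rar,D)<\ep$ for $a\in S$, and $\tau(1-r)<\ep$ for
$\tau\in T(A)$. The algebra $A$ has stable rank one, hence cancellation.
Projections satisfy $p\precsim q$ if $\tau(p)<\tau(q)$ for all $\tau\in T(A)$
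\cite[Chapter 3]{Lbk}.
\item[(b)] In the infinite case, non-zero projections with the same $K_0$-class
are equivalent. Each non-zero projection has non-zero proper subprojections of
every class \cite{Cu}.
\item[(c)] $A$ has real rank zero \cite{Lbk,Z2}. In any algebra of real rank
zero, hereditary subalgebras have approximate units of projections \cite{BP}.
Also, if $q\precsim\sum p_i$ with the $p_i$ orthogonal, then $q\sim\sum q_i$ for
some projections $q_i\le p_i$ \cite{Z1}.
\item[(d)] $U(A)/U_0(A)=K_1(A)$, and each element of $U_0(A)$ is a limit of
unitaries $e^{ia}$ with $a=a^*$ and $\|a\|\le\pi$ \cite{Cu,Lexp,Lbk}.
\end{enumerate}
Fact (d) also holds in every unital algebra of real rank zero and stable rank
one.
\end{NN}

\begin{NN}
All spaces are compact metric spaces. We write $\ad w(x)=w^*xw$, and $\ev_\xi p$
for the map $f\mapsto f(\xi)p$. The \emph{spectrum} of a homomorphism on $C(Y)$
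is the common zero set of its kernel. For a finite set $\F\subset C(Y)$ put
\[
O_\F(y,\eta)=\{y'\in Y:|f(y')-f(y)|<\eta\text{ for all }f\in\F\}.
\]
Let $\phi:C(Y)\to B$ be a unital homomorphism. Consider finitely many mutually
orthogonal elements $a_i=c_i\phi(g_i)$, where $c_i$ is a projection commuting
with $\phi$ (usually $c_i=1$) and $g_i\ge0$ vanishes off $O_\F(y_i,\eta)$.
If $x=\sum x_i$ with contractions $x_i\in\Her(a_i)=\overline{a_iBa_i}$, then
\begin{equation}\label{local}
\Big\|\phi(f)x-\sum f(y_i)x_i\Big\|\le\eta,\qquad
\Big\|x\phi(f)-\sum f(y_i)x_i\Big\|\le\eta\qquad(f\in\F).
\end{equation}
Indeed, in each difference the $i$-th term has norm at most $\eta$ and lies in
$\Her(a_i)$, and these algebras are mutually orthogonal.
\end{NN}

\begin{NN}
Fix a free ultrafilter $\omega$ on $\mathbb N$; ``almost all $n$'' refers to
$\omega$. Let $Q=\prod_\omega A_n$ be the norm ultraproduct. Admissible $A_n$
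are always taken to be all finite or all infinite. Unitaries, partial
isometries and finite orthogonal families of projections lift from $Q$. Real
rank zero and stable rank one pass to $Q$. A \emph{limit trace} is a trace
$(a_n)\mapsto\lim_\omega\tau_n(a_n)$ with $\tau_n\in T(A_n)$.

Let $\uK$ denote total $K$-theory, made up of the groups $K_i(\,\cdot\,)$ and
$K_i(\,\cdot\,;\Z/k)$. Since $Q=\varinjlim_{S\in\omega}\prod_{n\in S}A_n$, there
is a natural map $\kappa:\uK(Q)\to\prod_\omega\uK(A_n)$ into the algebraic
ultraproduct. For a homomorphism $\phi$ into $Q$ we put
$\phi_*=\kappa\circ\uK(\phi)$.
\end{NN}

\begin{lem}\label{K}
If the $A_n$ are admissible, or are unital with real rank zero and stable rank
one, then $\kappa$ is bijective on $K_1$ and injective on $K_0$. In the
admissible case it is injective on $\uK(Q)$.
\end{lem}

\begin{proof}
The claim on $K_1$ follows from (d). The claim on $K_0$ holds because
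$[p_n]=[q_n]$ implies $p_n\oplus1\sim q_n\oplus1$.

Let the $A_n$ be admissible. Suppose that $[p_n]-[q_n]=kx_n$ with
$p_n,q_n\in M_m(A_n)$. By comparison in (a), or by (b), $x_n+(m+1)[1]$ is the
class of a projection in $M_{2m+2}(A_n)$. So $(x_n)$ lies in the range of
$\kappa$. Thus $K_i(Q)/k\to\prod_\omega K_i(A_n)/k$ is injective for $i=0,1$.
Now use the natural exact sequence
$0\to K_i/k\to K_i(\,\cdot\,;\Z/k)\to K_{1-i}$.
\end{proof}

\begin{NN}\label{bott}
Let $C$ be separable, unital and nuclear, and let $z$ be the generator of
$C(\T)$. Then $\uK(C\otimes C(\T))=\uK(C)\oplus\bb(\uK(C))$, where $\bb$ is the
Bott map. The second summand is the kernel of evaluation at $1\in\T$.

A unital homomorphism $h:C\to A$ and an almost commuting unitary $u$ give an
almost multiplicative map on $C\otimes C(\T)$. Its value on $\bb(x)$ is denoted
by $\Bott(h,u)(x)$. Whenever this is written, the commutators are understood to
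be small enough for it to be defined. If $\|[h_n(c),u_n]\|\to0$ along $\omega$
for all $c$, then $h=(h_n)$ and $u=(u_n)$ define a homomorphism
$\phi:C\otimes C(\T)\to Q$, and
\[
\phi_*(\bb(x))=(\Bott(h_n,u_n)(x))_n .
\]
The group $\uK(C)$ is countable. So if a homotopy lemma below fails for every
choice of $\delta$, $\G$ and $\cP$, we obtain counterexamples $(A_n,h_n,u_n)$
which define such a $\phi$, with $\phi_*\circ\bb=0$ on the groups appearing in
the hypothesis.
\end{NN}

\begin{df}\label{fact}
An \emph{$(\F,\ep)$-factorization} of $u$, relative to $h$, is an expression
$u=e^{ia}e^{ib}e^{ic}$ with $a,b,c$ self-adjoint, $\|a\|,\|b\|\le\pi$,
$\|c\|<\min\{\ep,1\}$ and
\[
\|[h(f),a]\|+\|[h(f),b]\|+\|[h(f),c]\|<\ep\qquad(f\in\F).
\]
Since $\|[x,e^{isa}]\|\le|s|\,\|[x,a]\|$, the path
$u_t=e^{i(1-t)a}e^{i(1-t)b}e^{i(1-t)c}$ then satisfies
\begin{equation}\label{path}
u_0=u,\quad u_1=1,\quad \|[h(f),u_t]\|<\ep,\quad
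\|u_s-u_t\|\le(2\pi+\ep)|s-t|
\end{equation}
for $f\in\F$ and $s,t\in[0,1]$.

If $\|u-e^{ia}e^{ib}\|<\gamma<1$, then a third factor exists with
$\|c\|\le2\gamma$. A factorization in $Q$ gives one of $u_n$ for almost all $n$:
lift $a$ and $b$ without increasing their norms, and define $c_n$ by a
logarithm.
\end{df}

We identify $KL(C(Y),B)$ with
$\operatorname{Hom}_\Lambda(\uK(C(Y)),\uK(B))$, as in \cite{DL}.

\begin{thm}[Dadarlat {\cite[Theorem A]{D}}]\label{Dad}
Let $B$ be a unital $C^*$-algebra and let $\alpha_1,\alpha_2:C(Y)\to B$ be
unital homomorphisms which agree on $\uK(C(Y))$. For every finite
$\G\subset C(Y)$ and $\gamma>0$ there are $y_1,\dots,y_N\in Y$ and a unitary
$v\in M_{N+1}(B)$ such that, for $g\in\G$,
\[
\|v^*\operatorname{diag}(\alpha_1(g),g(y_1),\dots,g(y_N))v
-\operatorname{diag}(\alpha_2(g),g(y_1),\dots,g(y_N))\|<\gamma .
\]
\end{thm}

\section{The Basic Homotopy Lemma --- dimension at most one}

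In dimension one, neither traces nor Theorem \ref{Dad} are needed. We write $u$
as a product of two unitaries, each supported on disjoint small sets. This
Mayer--Vietoris idea is related to the isospectral method of \cite{BEEK} and to
the decoupling of quantum walks of index zero in \cite{GNVW}.

\begin{thm}\label{dim1}
Let $\dim X\le1$, let $\F\subset C(X)$ be finite and let $\ep>0$. There are
$\delta,\sigma>0$ and finite sets $\G\subset C(X)$ and
$\cP\subset K_0(C(X))\cup K_1(C(X))$ with the following property.

Let $A$ be unital and simple, with real rank zero and stable rank one. Let
$h:C(X)\to A$ be a unital homomorphism with $\sigma$-dense spectrum. Let
$u\in A$ be a unitary with $\|[h(g),u]\|<\delta$ for $g\in\G$ and
$\Bott(h,u)|_\cP=0$. Then $u$ has an $(\F,\ep)$-factorization.
\end{thm}

\begin{proof}
Put $\eta=\ep/16$. We can write $X=U\cup V$, where $U=\bigsqcup U_i$ and
$V=\bigsqcup V_j$ are finite disjoint unions of non-empty open sets, each
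contained in some $O_\F(x,\eta)$. To do so, map $X$ to the one-dimensional nerve
of a fine cover and pull back the open stars of its barycentric subdivision. Put
$W_{ij}=U_i\cap V_j$. Choose $\sigma$ so that each $\sigma$-dense set meets each
non-empty $W_{ij}$.

Suppose the theorem fails, and take $Q,h,u,\phi$ as in \ref{bott}. Let $\Her(O)$
be the hereditary subalgebra of $Q$ generated by $h(C_0(O))$. It is invariant
under multiplication by the range of $\phi$. So $J=\bigoplus\Her(W_{ij})$ is an
ideal in $E=J+\phi(C(X\times\T))$.

Choose a continuous $t:X\to[0,1]$ with $t=0$ off $U$ and $t=1$ off $V$. The
function $g=1+t(z-1)$ is unitary modulo $\bigoplus C_0(W_{ij}\times\T)$, and it
equals $1$ at $z=1$. Each component of its index therefore maps into
$\bb(K_1(C(X)))$, and then to $0$ in $K_0(Q)$ by Lemma \ref{K}. The map
$K_0(\Her(W_{ij}))\to K_0(Q)$ is injective, by real rank zero and cancellation.
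Hence $x=\phi(g)$ has index $0$ in $K_0(J)$.

Take a projection $p\in J$ with $\|(1-p)(1-x^*x)(1-p)\|<1$. The polar part $s$
of $x(1-p)$ lies in $x+J$, and $s^*s=1-p$. Since the index vanishes,
$p\sim1-ss^*$ in $J$. So $s$ extends to a unitary $w\in x+J$. Put $w'=w^*u$.
As $x-1=h(t)(u-1)$ and $u-x=h(1-t)(u-1)$, we obtain
\[
u=ww',\qquad w\in1+\bigoplus\Her(U_i),\qquad w'\in1+\bigoplus\Her(V_j).
\]
Write $w_i\in1+\Her(U_i)$ and $w_j'\in1+\Her(V_j)$ for the components.

Consider the graph with vertices $U_i,V_j$ and one edge for each non-empty
$W_{ij}$. Label the vertices by the classes $[w_i],[w_j']\in K_1(Q)$. A connected
component of the graph covers a clopen set $Z$, and its labels add up to
$[uh(1_Z)+1-h(1_Z)]$. This is $0$ because $\phi_*(\bb[1_Z])=0$. For a unitary
$y\in1+\Her(W_{ij})$, replacing $(w,w')$ by $(wy,y^*w')$ transfers $[y]$ along
the corresponding edge. Every class can be transferred. Indeed, $\Her(W_{ij})$
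contains a projection $q\ne0$, and $K_1(qQq)\to K_1(Q)$ is bijective for each
$q\ne0$, by Lemma \ref{K} and simplicity of the $A_n$. Working along spanning
trees, we make all labels $0$.

Now $w_i$ is as close as we wish to $v+1-q$, where $q\in\Her(U_i)$ is a
projection and $v\in qQq$ is a unitary of class $0$. By (d), $v$ is the
exponential of a skew-adjoint element of $qQq$ of norm at most $\pi$. The same
holds for $w_j'$. So $u$ is arbitrarily close to products $e^{ia}e^{ib}$ with
self-adjoint $a\in\bigoplus\Her(U_i)$ and $b\in\bigoplus\Her(V_j)$ of norm at
most $\pi$. By \eqref{local},
$\|[h(f),a]\|+\|[h(f),b]\|\le4\pi\eta<\ep$ for $f\in\F$. Thus $u$, and hence
almost every $u_n$, has an $(\F,\ep)$-factorization. This is a contradiction.
\end{proof}

\section{Finite dimensional summands}

In this section $Q=\prod_\omega A_n$ with the $A_n$ admissible.

\begin{df}
A projection in $Q$ is \emph{negligible} if all limit traces vanish on it. A
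positive element is \emph{large} if it is non-zero and its values on limit
traces are bounded away from $0$. In the infinite case, then, every projection
is negligible and every non-zero positive element is large.

A \emph{discrete map} is a homomorphism $\rho=(\rho_n):C(Y)\to Q$, given by
homomorphisms $\rho_n$ with finite dimensional range, such that $1-\rho(1)$ is
negligible. Each $\rho_n$ has the form $f\mapsto\sum f(y_i)p_i$, so $\rho$
extends to all bounded functions on $Y$.
\end{df}

\begin{lem}\label{split}
Let $\phi:C(Y)\to Q$ be a unital homomorphism. Then $\phi=\phi_0\oplus\rho$,
where $\rho$ is discrete and $\phi_0$ is a unital homomorphism into $eQe$, with
$e=1-\rho(1)$. Moreover, $\rho(1_O)$ is large whenever $O$ is open and $\phi(g)$
is large for some continuous $g$ with $0\le g\le1_O$.
\end{lem}

\begin{proof}
Fix a finite $\F\subset C(Y)$ and $\eta>0$. We first find points $y_i$ and
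finitely many orthogonal projections $p_i\in Q$, with sum $p$, such that
\begin{equation}\label{approx}
\Big\|\phi(f)p-\sum f(y_i)p_i\Big\|\le\eta\qquad(f\in\F).
\end{equation}
In the infinite case we require that the $p_i$ be non-zero and the $y_i$ be
$\eta$-dense in the spectrum of $\phi$. In the finite case we require that
$\tau(p)\ge1-2\eta$ for all limit traces.

In the infinite case choose distinct such points $y_i$ in the spectrum. Choose
$g_i\ge0$ with $g_i(y_i)=1$ and with disjoint supports in the sets
$O_\F(y_i,\eta)$. By \eqref{local}, any non-zero projections
$p_i\in\Her(\phi(g_i))$ will do.

In the finite case consider finite families of continuous functions
$0\le g_i\le1$ with disjoint supports, each contained in some $O_\F(y,\eta)$. By
inner regularity, each probability measure $\mu$ satisfies
$\int\sum g_i\,d\mu>1-\eta$ for some such family. This condition is open in
$\mu$. By compactness, finitely many families $(g_{ki})_i$ serve all $\mu$.

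By (a) there are finite dimensional $D_n\subset A_n$ such that the unit $r$ of
$D=\prod_\omega D_n$ commutes with $\phi$, the map $r\phi$ has range in $D$, and
$1-r$ is negligible. Lift $r\phi$ to unital positive maps $C(Y)\to D_n$. The
normalized trace of each simple summand of $D_n$ then gives a probability
measure on $Y$. Assign the summand to an index $k$ whose family serves this
measure. The summands assigned to $k$ define a central projection $c_k\in D$,
and $\sum c_k=r$. The positive contractions $a_{ki}=c_k\phi(g_{ki})$ are mutually
orthogonal, and $\tau(\sum a_{ki})\ge1-\eta$ for all limit traces. By (c), choose
projections $p_{ki}\in\Her(a_{ki})$ with
$\sum\|a_{ki}-p_{ki}a_{ki}p_{ki}\|<\eta$. Then $\tau(\sum p_{ki})\ge1-2\eta$, and
\eqref{local} gives \eqref{approx}.

Now let $\eta\to0$ and let $\F$ increase to a dense set. Lift the projections
and pass to a diagonal sequence. This gives a discrete map $\rho$ with
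$\phi(f)\rho(1)=\rho(f)$ for all $f$. Taking adjoints shows that $e$ commutes
with $\phi$, and we put $\phi_0=e\phi$. In the finite case
$\tau(\rho(1_O))\ge\tau(\rho(g))=\tau(\phi(g))$. In the infinite case $O$ meets
the spectrum of $\phi$, so it contains one of the $y_i$ once $\eta$ is small.
Hence $\rho(1_O)\ne0$.
\end{proof}

\begin{lem}\label{select}
Let $\rho$ be discrete, let $\rho(1_{O_1}),\dots,\rho(1_{O_N})$ be large, and
let $d$ be negligible. There are mutually orthogonal projections
$q_{j,n}\le\rho_n(1_{O_j})$, $1\le j\le N$, commuting with $\rho_n$, such that
each $q_j=(q_{j,n})$ is equivalent to $d$.
\end{lem}

\begin{proof}
Choose them one at a time, as sums of subprojections of the unused parts of the
spectral projections of $\rho_n$. In the finite case, for almost all $n$ we have
$N\tau(d_n)<\tau(\rho_n(1_{O_j}))$ for all $j$ and all $\tau\in T(A_n)$. So
comparison and (c) apply at each step. In the infinite case use (b), each time
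taking a proper subprojection of the unused part of one spectral projection.
\end{proof}

\begin{lem}\label{exchange}
Let $\rho$ be discrete, put $e=1-\rho(1)$, and suppose that
$\rho(1_{O_\F(y,\eta)})$ is large for every $y\in Y$. Let
$\alpha_1,\alpha_2:C(Y)\to eQe$ be unital homomorphisms with
$\alpha_{1*}=\alpha_{2*}$. For every finite $\G\subset C(Y)$ and $\gamma>0$ there
are a discrete map $\rho'$ and a unitary $w\in Q$ such that
\begin{enumerate}
\item $\rho_n'$ and $\rho_n$ have the same unit and commuting ranges;
\item $\|\rho'(f)-\rho(f)\|\le\eta$ for $f\in\F$;
\item $\|w^*(\alpha_1\oplus\rho')(g)w-(\alpha_2\oplus\rho')(g)\|<\gamma$ for
$g\in\G$.
\end{enumerate}
In particular, some unitary conjugate of $\alpha_1\oplus\rho$ differs from
$\alpha_2\oplus\rho$ by less than $3\eta$ on $\F$.
\end{lem}

\begin{proof}
We may assume $e\ne0$. By simplicity, $\uK(e_nA_ne_n)=\uK(A_n)$. Lemma \ref{K},
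applied to these corners, shows that $\alpha_1$ and $\alpha_2$ induce the same
map into $\uK(eQe)$. Take $y_1,\dots,y_N$ and $v\in M_{N+1}(eQe)$ from Theorem
\ref{Dad}. Apply Lemma \ref{select} with $d=e$ and $O_j=O_\F(y_j,\eta)$, and
define, coordinate by coordinate,
\[
q=\sum q_j,\qquad \rho'(f)=\sum f(y_j)q_j+\rho(f)(1-q).
\]
Then (1) and (2) hold. The equivalences $q_j\sim e$ identify $M_{N+1}(eQe)$ with
$(e+q)Q(e+q)$, and $w=v+(1-e-q)$ satisfies (3). For the last assertion take
$\G=\F$ and $\gamma=\eta$.
\end{proof}

\section{The Basic Homotopy Lemma --- the general case}

Let $\mu_{\tau\circ h}$ be the probability measure on $X$ which represents
$\tau\circ h$.

\begin{thm}\label{main}
Let $X$ be a compact metric space, let $\F\subset C(X)$ be finite, and let
$\ep,\sigma>0$. There are $\delta>0$ and finite sets $\G\subset C(X)$ and
$\cP\subset\uK(C(X))$ with the following property.

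Let $A$ be admissible and let $h:C(X)\to A$ be a unital homomorphism. Suppose
that every set $O_\F(x,\ep/32)$ meets the spectrum of $h$, and that
\begin{equation}\label{dist}
\mu_{\tau\circ h}(O_\F(x,\ep/32))\ge\sigma\qquad(x\in X,\ \tau\in T(A)).
\end{equation}
Let $u\in A$ be a unitary with $\|[h(g),u]\|<\delta$ for $g\in\G$ and
$\Bott(h,u)|_\cP=0$. Then $u$ has an $(\F,\ep)$-factorization. In particular,
there is a path of unitaries satisfying \eqref{path}, of length at most
$2\pi+\ep$.
\end{thm}

\begin{proof}
Suppose not. Put $Y=X\times\T$ and take $Q,h,u$ and $\phi:C(Y)\to Q$ as in
\ref{bott}, so that $u=\phi(z)$ and $\phi_*\circ\bb=0$. Write
$\phi=\phi_0\oplus\rho$ as in Lemma \ref{split}, with $e=\phi_0(1)$.

Put $\eta=\ep/16$ and regard $\F$ as a subset of $C(Y)$. Then
$O_\F((x,\zeta),\eta)=O_\F(x,\eta)\times\T$. Choose $0\le g\le1$ in $C(X)$ which
is $1$ on $O_\F(x,\ep/32)$ and vanishes off $O_\F(x,\eta)$. By hypothesis
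$\phi(g)$ is large. So $\rho(1_{O_\F(y,\eta)})$ is large for all $y\in Y$.

Define $R:C(Y)\to C(Y)$ by $(Rf)(x,\zeta)=f(x,1)$. The condition
$\phi_*\circ\bb=0$ says that $\phi_*=(\phi R)_*$. Also $\rho_*=(\rho R)_*$,
because moving the circle coordinates of finitely many points to $1$ is a
homotopy from $\rho_n$ to $\rho_nR$. Subtracting gives
\[
(\phi_0R)_*=(\phi_0)_* .
\]
Let $0<\gamma<1$. Apply Lemma \ref{exchange} to $\alpha_1=\phi_0R$,
$\alpha_2=\phi_0$ and the set $\F\cup\{z\}$. We obtain $\rho'$ and $w$ such that
\[
\phi'=\phi_0\oplus\rho'\qquad\text{and}\qquad
\phi''=\ad w\circ(\phi_0R\oplus\rho')
\]
differ by less than $\gamma$ on $\F\cup\{z\}$, while $\phi'$ and $\phi$ differ
by at most $\eta$ on $\F$.

The ranges of $\rho_n$ and $\rho_n'$ generate a finite dimensional commutative
algebra. It contains a self-adjoint $a_n$ with $\|a_n\|\le\pi$ and
$\rho_n(z)=e^{ia_n}\rho_n'(z)$. Then $a=(a_n)$ commutes with $\phi$, and
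\[
u=e^{ia}\phi'(z).
\]
Put $b=w^*\rho'(\arg z)w$, where $\arg$ takes values in $(-\pi,\pi]$. Then
$\|b\|\le\pi$ and $b$ commutes with $\phi''$. Since $\phi_0R(z)=e$, we have
\[
\phi''(z)=e^{ib}.
\]
Consequently, for $f\in\F$,
\[
\|u-e^{ia}e^{ib}\|<\gamma,\qquad [h(f),a]=0,\qquad
\|[h(f),b]\|\le2\pi(\eta+\gamma).
\]
As $2\pi\eta<\ep$, a small $\gamma$ gives an $(\F,\ep)$-factorization of $u$,
and hence of almost every $u_n$. This is a contradiction.
\end{proof}

\begin{rem}
Theorem \ref{main} contains each of Lin's formulations. Let $s>0$ be such that
each metric ball $O(x,s)$ lies in $O_\F(x,\ep/32)$.

In \cite[8.3, 9.7]{L} one assumes $\mu_{\tau\circ h}(O(x,s))\ge\Delta(s)s$ for a
fixed function $\Delta$ and all $0<s<1$. We take $\sigma=\Delta(s)s$.

In \cite[7.4]{L} one fixes a single such $s$ and a number $\Delta>0$. The bound
$s\Delta$ is assumed only for balls of radius at most $s/2$ about the points of
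an $s/2$-dense set. Each $O(x,s)$ contains one of these balls, so we take
$\sigma=s\Delta$.

In the infinite case \eqref{dist} is empty, and we obtain \cite[11.3]{L}, with
constants independent of $A$ and $h$.

If $\dim X\le1$, then $K_*(C(X))$ is torsion free, so the Bott map is determined
by its values on $K_0$ and $K_1$. Thus Theorem \ref{dim1} and the infinite case
of Theorem \ref{main} give \cite[3.7, 3.12]{L}.
\end{rem}

\section{The constant $2\pi$}

Let $v$ be a unitary in a unital $C^*$-algebra $A$, with $[v]\ne0$ in $K_1(A)$.
Then $h(f)=f(v)$ is a monomorphism on $C(\T)$. The unitary
$u=\exp(7i\operatorname{Re}v)$ is joined to $1$ inside the range of $h$, so it
commutes with $h$ and $\Bott(h,u)=0$. The next result therefore shows that
$2\pi$ cannot be lowered in Theorems \ref{dim1} and \ref{main}.

\begin{prop}
For each $L<2\pi$ there is $\ep>0$ such that no path of unitaries $u_t$ from $u$
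to $1$ of length at most $L$ satisfies $\|[v,u_t]\|<\ep$ for all $t$.
\end{prop}

\begin{proof}
Otherwise take such paths for $\ep=1/n$. Their midpoints by arc length define a
unitary $w$ in the ultrapower of $A$ which commutes with $v$. The Hausdorff
distance between the spectra of two unitaries is at most their norm distance.
Subdividing the paths finely, we see that $w$ and $uw^*$ have spectrum in
$\{e^{i\theta}:|\theta|\le L/2\}$. So $u=e^{ia}e^{ib}$ with self-adjoint $a,b$ of
norm at most $L/2$ in the commutative algebra $C^*(v,w)=C(Z)$.

The function $7\operatorname{Re}v-a-b$ takes values in $2\pi\Z$, so its level
sets form a finite clopen partition of $Z$. On each of them
$\operatorname{Re}v$ varies by at most $2L/7<2$, so $v$ omits $1$ or $-1$ there.
Hence $v$ is an exponential in the ultrapower. It is then a limit of
exponentials in $A$, contrary to $[v]\ne0$.
\end{proof}

\section{Approximate homotopy of homomorphisms}

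\begin{NN}
We recall the notation of \cite[Section 12]{L}. Let $H=(H_t)$ be a point-norm
continuous path of unital homomorphisms $C(X)\to A$. Then $\Len(H)$ is the
supremum of the lengths of the paths $t\mapsto H_t(f)$ over $\|f\|\le1$. The
number $\bLen(H)$ is the supremum over Lipschitz $f$ whose local Lipschitz
constant is everywhere at most $1$.

For path connected $X$, let $L(X,\xi)$ be the supremum over $x\in X$ of the
infimum of the lengths of paths from $\xi$ to $x$. Put $L(X)=\sup_\xi L(X,\xi)$
and $\underline L(X)=\inf_\xi L(X,\xi)$. These numbers may be infinite.

Given $\F$, write $\phi\approx_\eta\psi$ if $\|\phi(f)-\psi(f)\|<\eta$ for
$f\in\F$. Write $\phi\sim_\eta\psi$ if $\ad w\circ\phi\approx_\eta\psi$ for some
unitary $w$.
\end{NN}

\begin{NN}\label{moves}
Let $A$ be admissible. Our paths are made of two moves.

\emph{Conjugation.} Suppose $\ad w\circ\phi\approx_\eta\psi$ for unital
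homomorphisms $\phi,\psi$. Take a non-zero projection $p\in\Her(\phi(g))$, where
$g\ge0$ has very small support, and a unitary $v\in pAp$ of class $-[w]$. By
\eqref{local} we may replace $w$ by $(v+1-p)w\in U_0(A)$. By (d) we may then take
$w=e^{ia}$ with $\|a\|\le\pi$. The path $\ad e^{ita}\circ\phi$ has $\Len\le2\pi$.
For path connected $X$ it has $\bLen\le2\pi\underline L(X)$. Indeed, $f$ may be
replaced by $f-f(\xi)$, which has norm at most $L(X,\xi)$.

\emph{Sliding.} Let $X$ be path connected, and let $\rho(f)=\sum f(x_i)p_i$ and
$\rho'(f)=\sum f(x_i')p_i$. Move each $x_i$ to $x_i'$ at constant speed along a
nearly shortest path, or along any path if none is rectifiable. This joins
$k\oplus\rho$ to $k\oplus\rho'$, for any fixed summand $k$, with
$\bLen\le L(X)+\ep$. If all $x_i$ equal $\xi$, the bound is $L(X,\xi)+\ep$. In
the finite case, any two homomorphisms with finite dimensional range and the
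same unit $d$ take this form after one of them is conjugated in $dAd$. This
follows from (c) and cancellation.
\end{NN}

For path connected $Y$ with base point $\xi$, the \emph{reduced class} of a map
on $C(Y)$ is the map it induces on $\uK(C_0(Y\setminus\{\xi\}))$. Together with
the class of the image of $1$, it determines the map on $\uK(C(Y))$. It vanishes
for homomorphisms with finite dimensional range. In the next two lemmas, $Y$ is
path connected, $A$ is admissible and finite, and $h:C(Y)\to A$ is a unital
homomorphism.

\begin{lem}\label{replace}
Suppose that every $O_\F(y,\eta)$ meets the spectrum of $h$. There is $t>0$ with
the following property. Let $d\in A$ be a projection with $\tau(d)<t$ for all
$\tau\in T(A)$, and let $k:C(Y)\to dAd$ be a unital homomorphism with the reduced
class of $h$. Then $h\sim_{3\eta}k\oplus\theta$ for some homomorphism $\theta$
with finite dimensional range and unit $1-d$.
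\end{lem}

\begin{proof}
Otherwise take counterexamples $k=(k_n)$, with $d=(d_n)$ negligible in the
ultrapower of $A$. Write $h=\phi_0\oplus\rho$ there, by Lemma \ref{split}, and
put $e=\phi_0(1)$. Since $A$ is simple, each $\rho(1_{O_\F(y,\eta)})$ is large.
By Lemma \ref{select} and cancellation, we may conjugate $k_n$ so that
$d_n\le\rho_n(1)$ and $d_n$ commutes with $\rho_n$. The maps
$\phi_0\oplus d\rho$ and $\ev_\xi e\oplus k$ have the same unit and the same
reduced class. Lemma \ref{exchange}, applied with the discrete map $(1-d)\rho$,
gives
\[
h\sim_{3\eta}k_n\oplus\ev_\xi e_n\oplus(1-d_n)\rho_n
\]
for almost all $n$. This is a contradiction.
\end{proof}

The paths must consist of exact homomorphisms, so we need such a $k$. An
intertwining argument in the manner of Elliott extracts it from $h$.

\begin{lem}\label{corner}
If $A$ is infinite dimensional and $d\in A$ is a non-zero projection, there is a
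unital monomorphism $k:C(Y)\to dAd$ with the reduced class of $h$.
\end{lem}

\begin{proof}
The algebra $A$ has no minimal projections. Write $d=d'+d''$ with both terms
non-zero. There is a unital monomorphism $\psi:C(Y)\to d''Ad''$ which factors
through the functions on the Cantor set. It is a pointwise limit of unital
homomorphisms $\psi_j$ with finite dimensional range.

Write $h=\phi_0\oplus\rho$ in the ultrapower, and lift $\phi_0$ to unital
completely positive maps $\phi_n:C(Y)\to e_nAe_n$. After passing to a
subsequence, the $\phi_n$ are asymptotically multiplicative, they eventually
agree with $h$ on each element of $\uK(C_0(Y\setminus\{\xi\}))$, and
$\sum_n\max_\tau\tau(e_n)<\min_\tau\tau(d')$. By comparison we may assume that
the $e_n$ are orthogonal subprojections of $d'$. Put
\[
k_n=\phi_n\oplus\ev_\xi(d'-e_n)\oplus\psi .
\]

For each $\F$ and $\eta$ we claim that $k_n\sim_{3\eta}k_m$ in $dAd$ for all
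large $n\ne m$. If not, take pairs $n_j\ne m_j$, tending to infinity, for which
this fails. In the ultrapower of $dAd$, the sequence
$\ev_\xi(d'-e_{n_j}-e_{m_j})\oplus\psi_j$ is a discrete map, and it is large on
every non-empty open set. The complementary maps
$(\phi_{n_j}\oplus\ev_\xi e_{m_j})_j$ and $(\ev_\xi e_{n_j}\oplus\phi_{m_j})_j$
have the same unit and the same reduced class. This contradicts Lemma
\ref{exchange}.

Apply the claim with summable $\eta$ and with $\F$ increasing to a dense set.
Suitable unitary conjugates of a subsequence of $(k_n)$ then converge pointwise.
The limit is a unital homomorphism with the reduced class of $h$. It is
isometric because each $k_n$ is.
\end{proof}

\begin{thm}\label{hfin}
Let $X$ be a connected finite CW complex and let $A$ be a unital separable
simple $C^*$-algebra of tracial rank zero. Let $h_1,h_2:C(X)\to A$ be unital
homomorphisms with $[h_1]=[h_2]$ in $KL(C(X),A)$. For every finite
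$\F\subset C(X)$ and $\ep>0$ there are paths $H,H'$ of unital homomorphisms with
\begin{equation}\label{ends}
h_1\approx_\ep H_0,\qquad H_1\approx_\ep H_0',\qquad H_1'\approx_\ep h_2,
\end{equation}
\[
\bLen(H)\le L(X)+2\pi\underline L(X)+\ep,\qquad \bLen(H')\le L(X)+\ep .
\]
If $h_1$ and $h_2$ are injective, one path suffices: $H$ may be chosen with all
$H_t$ injective and $H_1\approx_\ep h_2$.
\end{thm}

\begin{proof}
If $A$ is a matrix algebra, slide and conjugate. Otherwise put $\eta=\ep/6$. By
Lemma \ref{corner} there is a unital monomorphism $h$ with $[h]=[h_1]$. In the
injective case take $h=h_2$. Let $t$ be given by Lemma \ref{replace} for $h$.

Since $X$ is a continuous image of $[0,1]$, it is a finite union of compact path
connected sets on which each $f\in\F$ varies by less than $\eta$. Fix
$i\in\{1,2\}$, and let $Y_1,\dots,Y_m$ be the components of the union of those
sets which meet the spectrum of $h_i$. They are path connected, and $h_i$ is a
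direct sum of unital maps from the $C(Y_l)$ to corners of $A$. Apply Lemmas
\ref{corner} and \ref{replace} to each summand, using non-zero projections of
very small trace. Adding the results, we get
\[
h_i\sim_{3\eta}k_i\oplus\theta_i,\qquad [k_i\oplus\theta_i]=[h_i],\qquad
\tau(k_i(1))<t\quad(\tau\in T(A)),
\]
where $\theta_i$ has finite dimensional range. If $h_i$ is injective, then
$Y_1=X$ and $k_i$ is injective.

Thus $k_i$ has the reduced class of $h$, and Lemma \ref{replace} gives
$h\sim_{3\eta}k_i\oplus\theta_i'$. By \ref{moves} we may assume that $\theta_i$
slides to $\theta_i'$. Conjugating $k_i,\theta_i,\theta_i'$ together, we may also
assume that $h_i\approx_{3\eta}k_i\oplus\theta_i$. Let $H$ slide
$k_1\oplus\theta_1$ to $k_1\oplus\theta_1'$, and then conjugate this map to
within $6\eta$ of $k_2\oplus\theta_2'$. Let $H'$ slide $k_2\oplus\theta_2'$ to
$k_2\oplus\theta_2$. In the injective case, let $H$ end instead by conjugating
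to within $3\eta$ of $h=h_2$.
\end{proof}

\begin{thm}\label{hinf}
Let $X$ be a compact metric space and let $A$ be unital, purely infinite and
simple. Let $h_1,h_2:C(X)\to A$ be unital homomorphisms with $[h_1]=[h_2]$ in
$KL(C(X),A)$. Let $\F\subset C(X)$ be finite and let $\ep>0$.
\begin{enumerate}
\item If $h_1$ and $h_2$ are injective, there is a path $H$ of monomorphisms
with $H_0=h_1$, $H_1\approx_\ep h_2$ and $\Len(H)\le2\pi$. For path connected
$X$, also $\bLen(H)\le2\pi\underline L(X)$.
\item If $X$ is path connected and $\xi_i$ lies in the spectrum of $h_i$, there
are paths $H,H'$ satisfying \eqref{ends}, with
\[
\bLen(H)\le L(X,\xi_1)+2\pi\underline L(X)+\ep,\qquad
\bLen(H')\le L(X,\xi_2)+\ep .
\]
\end{enumerate}
\end{thm}

\begin{proof}
We use the absorption argument of \cite{D}. Put $\eta=\ep/11$. Theorem \ref{Dad}
gives a map $\theta(f)=\sum f(x_j)q_j$ into a matrix algebra over $A$, with
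distinct $x_j$, such that $h_1\oplus\theta\sim_\eta h_2\oplus\theta$. Enlarging
the $q_j$, we may assume that $[q_j]=0$. Put $q=\sum q_j$. Then $1\oplus q\sim1$,
so we may regard $h_i\oplus\theta$ as a unital map into $A$, defined up to
unitary equivalence.

Suppose that all $x_j$ lie in the spectrum of a unital homomorphism $h$. By
\eqref{local} there are non-zero orthogonal projections $p_j$, with sum $p$, such
that
\[
h'(f)=(1-p)h(f)(1-p)+\sum f(x_j)p_j
\]
differs from $h(f)$ by at most $2\eta$ for $f\in\F$. Since
$p_j\oplus q_j\sim p_j$, the maps $h'\oplus\theta$ and $h'$ are unitarily
equivalent. Hence $h\oplus\theta\sim_{5\eta}h$.

In (1) this gives $h_1\sim_{11\eta}h_2$, and we conjugate. In (2) the same
argument gives $h_i\sim_{5\eta}h_i\oplus\ev_{\xi_i}q$, and the latter map slides
to $h_i\oplus\theta$. Slide, conjugate and slide back, as in the preceding
proof.
\end{proof}

\begin{rem}
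The condition $[h_1]=[h_2]$ is also necessary. The value of a homomorphism on a
given element of $\uK(C(X))$ is unchanged by homotopy, and by a small
perturbation on a suitable finite set. So Theorems \ref{hfin} and \ref{hinf}
give \cite[13.3, 13.5, 13.8, 13.9]{L}.

Theorem \ref{hfin} extends to disconnected complexes, with $L$ and
$\underline L$ replaced by their maxima over the components. Indeed, a conjugate
of $h_2$ agrees with $h_1$ on the projections of $C(X)$. The construction can
then be made in all the resulting corners at once, with one conjugation at the
end of $H$.

Finally, let $X$ be path connected and let $h$ be injective with reduced class
$0$. Then $h$ is a limit of homomorphisms with finite dimensional range, by
Lemma \ref{replace} with $d=0$, or by the last proof with $h_2=\ev_\xi1$. Slide
their points to $\xi$, omitting a short initial piece of each path. This gives
$H$ with $H_0\approx_\ep h$, $H_1=\ev_\xi1$ and $\bLen(H)\le L(X,\xi)$, which is
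\cite[13.1]{L}.
\end{rem}

\section{Non-commutative domains}

Let $C$ be a unital AH-algebra. It is the closure of an increasing union
$C^\circ$ of unital subalgebras of the form $PM_m(C(X))P$, where $X$ is a compact
metric space and $P$ is a nowhere vanishing projection. The measure
distributions of \cite[17.7]{L} give a lower bound $\tau(h(c))\ge\Delta(c)>0$
for each non-zero positive $c\in C^\circ$. If $C$ is simple, then
$\Delta(c)=\min_{\tau\in T(C)}\tau(c)$ serves for every $h$. So the next theorem
contains \cite[17.8--17.11]{L}.

\begin{thm}
Let $\Delta$ be a strictly positive function on the non-zero positive elements
of $C^\circ$, let $\F\subset C$ be finite and let $\ep>0$. There are $\delta>0$
and finite sets $\G\subset C$ and $\cP\subset\uK(C)$ with the following property.

Let $A$ be admissible and let $h:C\to A$ be a unital monomorphism with
$\tau(h(c))\ge\Delta(c)$ for all such $c$ and all $\tau\in T(A)$. Let $u\in A$ be
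a unitary with $\|[h(g),u]\|<\delta$ for $g\in\G$ and $\Bott(h,u)|_\cP=0$. Then
$u$ has an $(\F,\ep)$-factorization.
\end{thm}

\begin{proof}
After approximating $\F$, we may assume that $C=PM_m(C(X))P$. Suppose the theorem
fails, and take $Q,h,u$ as in \ref{bott}. The trivial line bundle is a summand of
a multiple of $P$. So there is a full projection $p\in M_l(C)$ with
$pM_l(C)p\cong C(X)$. The map $x\mapsto(x\otimes1_l)h(p)$ is an isomorphism
\begin{equation}\label{morita}
Q\cap h(C)'\ \cong\ h(p)M_l(Q)h(p)\cap h(pM_l(C)p)'.
\end{equation}
Its inverse is $y\mapsto\sum h(v_i)yh(v_i)^*$, where the rows
$v_i\in M_{1,l}(C)p$ satisfy $\sum v_iv_i^*=1$.

Let $u'$ be the image of $u$, and lift it to unitaries $u_n'$ in the admissible
algebras $A_n'=h_n(p)M_l(A_n)h_n(p)$. Let $h_n':C(X)\cong pM_l(C)p\to A_n'$ be
the monomorphism induced by $h_n$. For non-zero $g\ge0$, every tracial state of
$A_n'$ is at least $\Delta(g_{11}+\dots+g_{ll})/l$ on $h_n'(g)$. By compactness
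of $X$, condition \eqref{dist} therefore holds for every finite set and every
tolerance, with a constant independent of $n$. By naturality,
$\Bott(h_n',u_n')$ vanishes on any given finite set for almost all $n$.

Theorem \ref{main} and a diagonal sequence now give $u'=e^{ia'}e^{ib'}$, with
self-adjoint $a',b'$ of norm at most $\pi$ in the right side of \eqref{morita}.
So $u=e^{ia}e^{ib}$ with such elements $a,b$ of $Q\cap h(C)'$. By \ref{fact},
this is a contradiction.
\end{proof}

\section{Concluding remarks}

\begin{NN}
The lower bound \eqref{dist} is used for one purpose: it makes room, in Lemma
\ref{select}, for finitely many copies of a negligible projection. In the
infinite case any non-zero projection has this room, which explains why the
constants are then universal. Lin showed that in the finite case some such bound
is necessary once $\dim X\ge2$ \cite[9.5]{L}.
\end{NN}

\begin{NN}
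The memoir \cite{L} contains further results which are not treated here. They
include the bound $\pi+\ep$ when $\dim X=1$ and $K_1(A)=0$, homotopies of almost
multiplicative maps, and the Super Homotopy Lemma.
\end{NN}

\begin{thebibliography}{99}

\bibitem{BEEK} O. Bratteli, G. A. Elliott, D. E. Evans and A. Kishimoto,
\emph{Homotopy of a pair of approximately commuting unitaries in a simple
$C^*$-algebra}, J. Funct. Anal. 160 (1998), 466--523.

\bibitem{BP} L. G. Brown and G. K. Pedersen, \emph{$C^*$-algebras of real rank
zero}, J. Funct. Anal. 99 (1991), 131--149.

\bibitem{Cu} J. Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of
Math. 113 (1981), 181--197.

\bibitem{D} M. Dadarlat, \emph{Approximately unitarily equivalent morphisms and
inductive limit $C^*$-algebras}, $K$-Theory 9 (1995), 117--137.

\bibitem{DL} M. Dadarlat and T. A. Loring, \emph{A universal multicoefficient
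theorem for the Kasparov groups}, Duke Math. J. 84 (1996), 355--377.

\bibitem{GL1} G. Gong and H. Lin, \emph{Almost multiplicative morphisms and
$K$-theory}, Internat. J. Math. 11 (2000), 983--1000.

\bibitem{GL2} G. Gong and H. Lin, \emph{Classification of homomorphisms from
$C(X)$ to simple $C^*$-algebras of real rank zero}, Acta Math. Sin. (Engl. Ser.)
16 (2000), 181--206.

\bibitem{GNVW} D. Gross, V. Nesme, H. Vogts and R. F. Werner, \emph{Index theory
of one dimensional quantum walks and cellular automata}, Comm. Math. Phys. 310
(2012), 419--454.

\bibitem{Lexp} H. Lin, \emph{Exponential rank of $C^*$-algebras with real rank
zero and the Brown--Pedersen conjectures}, J. Funct. Anal. 114 (1993), 1--11.

\bibitem{Lbk} H. Lin, \emph{An Introduction to the Classification of Amenable
$C^*$-algebras}, World Scientific, 2001.

\bibitem{Las} H. Lin, \emph{Asymptotically unitary equivalence and
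asymptotically inner automorphisms}, Amer. J. Math. 131 (2009);
arXiv:math/0703610.

\bibitem{L} H. Lin, \emph{Approximate homotopy of homomorphisms from $C(X)$ into
a simple $C^*$-algebra}, Mem. Amer. Math. Soc. 205 (2010), no. 963;
arXiv:math/0612125.

\bibitem{M} H. Matui, \emph{Classification of homomorphisms into simple
$\mathcal Z$-stable $C^*$-algebras}, J. Funct. Anal. 260 (2011), 797--831;
arXiv:1002.4790.

\bibitem{NW} P. W. Ng and W. Winter, \emph{Commutative $C^*$-subalgebras of
simple stably finite $C^*$-algebras with real rank zero}, Indiana Univ. Math. J.
57 (2008), 3209--3239.

\bibitem{Ph} N. C. Phillips, \emph{Approximation by unitaries with finite
spectrum in purely infinite $C^*$-algebras}, J. Funct. Anal. 120 (1994),
98--106.

\bibitem{Z1} S. Zhang, \emph{A Riesz decomposition property and ideal structure
of multiplier algebras}, J. Operator Theory 24 (1990), 209--225.

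\bibitem{Z2} S. Zhang, \emph{A property of purely infinite simple
$C^*$-algebras}, Proc. Amer. Math. Soc. 109 (1990), 717--720.

\end{thebibliography}

\end{document}
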